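# Failure of exponential prime orbit theorems for Green metrics on surface groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be the fundamental group of a closed orientable surface of genus at least $2$. We construct a symmetric, finitely supported, generating probability measure on $\Gamma$ whose Green metric admits no power saving error term, either in orbital counting or in the prime orbit theorem. Its Poincaré series and Ruelle zeta function have poles approaching the critical line. The proof tunes three transition probabilities so that the Green function factorizes exactly across one word, even though $\Gamma$ is one-ended. We also show that every Martin kernel of this walk is locally constant on a dense open subset of the circle.

## 1. Introduction

On a closed negatively curved surface, Margulis [Mar04] obtained asymptotic formulas for the number of orbit points in a large ball and for the number of closed geodesics of bounded length. Using Dolgopyat's method [Dol98], Pollicott–Sharp [PS98] proved that both formulas hold with a power saving error term. The method has since been extended to many other flows (see for instance [Nau05, Sto11]). Its geometric input is a non-integrability condition, which says roughly that cross ratios on the boundary vary at every location and scale. Some such condition is needed, as the examples of Ruelle [Rue83] and Pollicott [Pol85] with locally constant roof functions show.

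Random walks provide another natural source of negatively curved metrics. Let $\Gamma$ be a nonelementary hyperbolic group with identity $1$. Let $\mu$ be a symmetric finitely supported probability measure on $\Gamma$ which is *admissible*, i.e., whose support generates $\Gamma$. The *Green function* and the *Green metric* [BB07] are

$$G(x,y)=\sum_{n\ge0}\mu^{*n}(x^{-1}y),\qquad d_\mu(x,y)=-\log\frac{G(x,y)}{G(1,1)}.$$

Green metrics are strongly hyperbolic [NŠ16], and they are dense in the space of all hyperbolic metric structures on $\Gamma$ [CMR26]. Write $\ell(\gamma)=\lim_n d_\mu(1,\gamma^n)/n$ and, for $\Gamma$ torsion-free, define

$$\mathcal N_\mu(T)=\#\{x\in\Gamma: d_\mu(1,x)\le T\},\qquad \mathcal P_\mu(T)=\{[\gamma]:\gamma\text{ is primitive},\ \ell(\gamma)\le T\},$$

where $[\gamma]$ denotes a conjugacy class.

The state of the art is due to Cantrell [Can22], who uses a non-arithmeticity result of Gouëzel–Mathéus–Maucourant [GMM18]. If $\Gamma$ is not virtually free, then there exists $C>0$ such that

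$$\mathcal N_\mu(T)\sim Ce^T. \tag{1.1}$$

If moreover two translation lengths have a badly approximable ratio, then the relative error is $O(T^{-\kappa})$ for some $\kappa>0$.

This leaves the problem of whether a power saving always holds when $\Gamma$ is one-ended, and in particular when $\Gamma$ is a surface group. In that case the cross ratio of $d_\mu$ is a nonconstant Hölder function on a connected boundary, so one might expect the answer to be the same as for Riemannian metrics. We show that the answer is negative for every closed orientable surface group.

**Theorem 1.1.** *Let $\Gamma$ be the fundamental group of a closed orientable surface of genus $g\ge2$. There exists a symmetric admissible finitely supported probability measure $\mu$ on $\Gamma$ such that, for all $\eta>0$ and $C\in\mathbb R$, both of the following estimates are false:*

$$\mathcal N_\mu(T)=Ce^T+O\bigl(e^{(1-\eta)T}\bigr),\qquad \#\mathcal P_\mu(T)=\operatorname{Li}(e^T)+O\bigl(e^{(1-\eta)T}\bigr).$$

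Here $\operatorname{Li}(x)=\int_2^x dt/\log t$. To our knowledge, these are the first such examples on any one-ended hyperbolic group. A more refined statement is given in Subsection 1.2.

### 1.1. The random walks and their Green functions

We use the presentation

$$\Gamma=\bigl\langle a_1,b_1,\dots,a_g,b_g \bigm| [a_1,b_1][a_3,b_3]\cdots[a_g,b_g]=[a_2,b_2]\bigr\rangle,\qquad [a,b]=aba^{-1}b^{-1}.$$

The measure $\mu$ is supported on the generators, their inverses, and finitely many powers of $b_1$ and $b_2$. Let $F_1<\Gamma$ be the free subgroup generated by the $a_j,b_j$ with $j\ne2$, and put

$$h=a_1b_1a_1^{-1}\,b_1^3\,a_1b_1^{-1}a_1^{-1}.$$

All our results come from an exact factorization of the Green function. We state here its restriction to $F_1$; the full version is Theorem 4.1.

**Theorem 1.2.** *The measure $\mu$ can be chosen so that, whenever $xhy$ is a reduced word in $F_1$,*

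$$G(1,xhy)\,G(1,h)=G(1,xh)\,G(1,hy).$$

For a nearest neighbor walk on a free group, such an identity holds because every vertex is a cut vertex. In a surface group the two sides of $h$ are joined by infinitely many disjoint paths, and the identity is the result of cancellation.

Recall that the Martin kernel $K(x,\xi)=\lim_{y\to\xi}G(x,y)/G(1,y)$ is continuous in $\xi\in\partial\Gamma\cong\mathbb S^1$ [Anc88]. It is nonconstant for $x\neq1$, since it takes the values $e^{\pm\ell(x)}$ at the fixed points of $x$. For our walk it is a devil's staircase.

**Corollary 1.3.** *For all $x\in\Gamma$, the function $K(x,\cdot)$ is locally constant on a dense open subset of $\partial\Gamma$.*

### 1.2. Absence of an essential spectral gap and lower bounds for the error terms

For $\Re s>1$, define the Poincaré series and the Ruelle zeta function by

$$\mathsf P(s)=\sum_{x\in\Gamma}e^{-sd_\mu(1,x)},\qquad \zeta(s)=\prod_{[\gamma]\text{ primitive}}\bigl(1-e^{-s\ell(\gamma)}\bigr)^{-1}.$$

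Cantrell [Can22] proved that $s=1$ is the only singularity of $\mathsf P$ on the line $\Re s=1$. For our measure, this cannot be improved to any strip.

**Theorem 1.4.** *There exist $\eta,\alpha>0$ such that $\mathsf P$ and $\zeta$ extend meromorphically to $\Re s>1-\eta$ and have a common sequence of poles $s_n$ with $\Im s_n\to+\infty$ and*

$$1-(\log\Im s_n)^{-\alpha}\le\Re s_n\le1.$$

The next theorem implies Theorem 1.1, and also excludes some stretched exponential error terms.

**Theorem 1.5.** *There exists $\vartheta\in(0,1)$ such that, for all $C\in\mathbb R$,*

$$\limsup_{T\to\infty}\frac{|\mathcal N_\mu(T)-Ce^T|}{e^{T-T^\vartheta}}=\limsup_{T\to\infty}\frac{|\#\mathcal P_\mu(T)-\operatorname{Li}(e^T)|}{e^{T-T^\vartheta}}=+\infty.$$

The weights of $\mu$ are solutions of equations, and our results make no claim about simple or generic random walks.

**Questions 1.6.**

1. Does every one-ended hyperbolic group carry a measure as in Theorem 1.1?
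2. Can such a measure be uniform on its support?
3. Is an exact factorization the only obstruction to a power saving?

### 1.3. On the proof of Theorem 1.2

We split $\Gamma$ as an amalgam of two free groups over a cyclic group $Z$. Observed on one factor, the walk makes its own steps and also jumps along the cosets of $Z$. The jump law is the first return kernel of the other side. The two first return kernels solve a fixed point equation, which is the path version of Voiculescu's amalgamated free convolution [Voi95] (see Dykema [Dyk04] for its use on amalgams).

The main point is that this infinite-dimensional equation can be made to close up. Suppose that one kernel is a geometric sequence. Then the jumps along a coset cross any given edge with rank one, and the other kernel is again geometric as soon as a single $2\times2$ determinant vanishes. One further determinant governs the factorization across $h$. We solve these three equations, together with six equations for the parameters of the two kernels, by the Poincaré–Miranda theorem. The steps $b_i^n$ allow the determinants to change sign. They make the Cayley graph nonplanar, which avoids the sign constraints coming from Fomin's identity [Fom01].

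Factorizations of the Green function through separating sets also appear in the proof of the singularity conjecture by Kosenko–Tiozzo [KT26]. There the separating set is an infinite strip and the factorization holds for every walk. Here we arrange for the rank to drop to one.

Given the factorization, the counting functions satisfy a renewal equation with a locally constant roof function. The passage from such an equation to poles near the critical line is by almost periodicity, in the spirit of [Rue83, Pol85, LvF01].

### 1.4. Organization of the paper

Section 2 contains background. In Section 3 we code group elements and conjugacy classes by normal forms. In Section 4 we state the key Theorem 4.1 and deduce the results above from it. Section 5 reduces Theorem 4.1 to finitely many equations, which are solved in Section 6.

## 2. Surface groups and their Green metrics

### 2.1. The amalgam

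Fix $g\ge2$ throughout the paper; constants may depend on it. Let

$$S_1=\{a_j^{\pm1},b_j^{\pm1}:j\ne2\},\qquad S_2=\{a_2^{\pm1},b_2^{\pm1}\},$$

and let $F_i$ be the free group with alphabet $S_i$. Put $w_1=[a_3,b_3]\cdots[a_g,b_g]$ and $w_2=1$. The words $c_i=[a_i,b_i]w_i$ represent the same element $c\in\Gamma$, and

$$\Gamma=F_1*_ZF_2,\qquad Z=\langle c\rangle.$$

We identify $F_i$ with the vertex set of its Cayley tree. For $f\in F_i$, the *line* of the coset $fZ$ is the oriented geodesic through the points $fc^n$, which we call its *nodes*.

**Lemma 2.1.** *Every edge lies on exactly two lines, which traverse it in opposite directions. Distinct lines share at most one edge. No word read along a line contains the square of a letter.*

*Proof.* Every letter of $S_i$ occurs exactly once in $c_i$. If $st$ is a two-letter cyclic subword of $c_i$, then $s\neq t$ and $t^{-1}s^{-1}$ is not a cyclic subword of $c_i$. ∎

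An *alternating product* is a product $f_1\cdots f_m$, with $m\geq1$, whose factors lie alternately in $F_1-Z$ and $F_2-Z$, beginning in either one. We use the following standard facts [MKS76, Theorems 4.4 and 4.6].

- The alternating products are exactly the elements of $\Gamma-Z$. Two of them are equal if and only if they have the same length and $f_j'=c^{-k_{j-1}}f_jc^{k_j}$ for some integers $k_j$ with $k_0=k_m=0$.
- An element is not conjugate into $F_1$ or $F_2$ if and only if it is conjugate to an alternating product of even length. This product is unique up to cyclic permutation and conjugation by $Z$.

For $f\in F_i$, the *branch* $B_i(fZ)$ is the set of elements $ff_1\cdots f_m$, where $f_1\cdots f_m$ is an alternating product with $f_1\in F_{3-i}$. The branches partition $\Gamma-F_i$. A path with steps in $F_1\cup F_2$ can enter or leave $B_i(fZ)$ only through $fZ$.

Define $\pi(x)=\{x\}$ for $x\in F_1$, and $\pi(x)=fZ$ for $x\in B_1(fZ)$. Let $L\subset F_1$ be the set of reduced words which do not begin with $a_1$, and define

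$$\mathcal H=\{x\in\Gamma:\pi(x)\subset L\}.$$

The set $hL$ consists of the reduced words which begin with $h$, so it is disjoint from $L$.

### 2.2. Green metrics

Let $\mu$ be symmetric, admissible and finitely supported. We abbreviate $d(x)=d_\mu(1,x)$, and we write $d(z)$ also when $z$ is a word.

The metric $d_\mu$ is left invariant and quasi-isometric to a word metric [BHM11]. *Ancona's inequality* [Anc88] (see also [Woe00, §27]) states that for each $r\geq0$ there exists $C_r$ such that

$$d_\mu(x,z)\ge d_\mu(x,y)+d_\mu(y,z)-C_r$$

whenever $y$ lies within word distance $r$ of a word geodesic from $x$ to $z$. Finally, by (1.1), the series $\mathsf P(s)$ converges for $s>1$ and diverges at $s=1$.

## 3. Normal forms

### 3.1. The coding

Let $2n_i$ be the length of $c_i$, so that $n_1\ge n_2=2$. Call $t\in F_i$ *distinguished* if it is the last of the nodes of $tZ$ which are closest to $1$. Each coset has exactly one distinguished element, and that of $Z$ is $1$. Since the nodes are $2n_i$ apart, a distinguished element satisfies

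$$|tc^j|\ge|t|+2n_i(|j|-1)\qquad\text{for all }j\in\mathbb Z. \tag{3.1}$$

The two *bad words* over $S_i$ are the suffix of $c_i$ of length $n_i+1$ and the suffix of $c_i^{-1}$ of length $n_i$. Comparing $|t|$ with $|tc^{\pm1}|$ shows that $t$ is distinguished if and only if its reduced word does not end in a bad word. In particular, a reduced word ending in the square of a letter is distinguished.

Let $\mathcal L$ be the set of reduced words over $S_1\sqcup S_2$ in which no bad word over one alphabet is immediately followed by a letter of the other. It is closed under taking subwords. A *block* is a maximal subword over one alphabet. Every block of a word in $\mathcal L$, except possibly the last, is distinguished and hence lies outside $Z$.

Let $\mathcal W\subset\mathcal L$ consist of the words which do not end in a bad word over $S_2$. Every element of $\Gamma$ is uniquely of the form $t_1\cdots t_mc^k$, where the $t_j$ are nontrivial, distinguished and alternating. Writing $c^k$ over $S_1$, and merging it with $t_m$ if $t_m\in F_1$, shows that **the evaluation map $\mathcal W\to\Gamma$ is a bijection**.

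**Lemma 3.1.** *There exists $C_0>0$ such that $d(xy)\ge d(x)+d(y)-C_0$ whenever $xy\in\mathcal L$.*

*Proof.* By Ancona's inequality and the Morse lemma, it suffices to show that the words of $\mathcal L$ are uniform quasigeodesics. Give the letters of $S_i$ length $1/(2n_i)$, and denote the resulting length of a word by $\|\cdot\|$. Then $c$ has length $1$ in both alphabets.

Let $z\in\mathcal L$ have blocks $t_1,\dots,t_m$. Let $z'$ be a shortest word for the same element, with as few blocks as possible. If $z'$ has several blocks, then none of them lies in $Z$, since such a block could be rewritten in the other alphabet at no cost.

If the element lies in $Z$, then $m\le1$ and $\|z\|=\|z'\|$. Otherwise, put $(m',k)=(m-1,k)$ if $t_m=c^k\in Z$, and $(m',k)=(m,0)$ if $t_m\notin Z$. Then $z'$ has $m'$ blocks

$$t_j'=c^{-k_{j-1}}t_jc^{k_j},\qquad k_0=0,\quad k_{m'}=k.$$

We have $\|t_j'\|\ge\|t_j\|+|k_j|-|k_{j-1}|-1$. This follows from (3.1) for $j<m$, and from $k_m=0$ for $j=m$. Summing gives $\|z'\|\ge\|z\|-m'$. Since $m'\le2n_1\|z'\|$, we obtain $\|z\|\le(1+2n_1)\|z'\|$. The same bound applies to every subword of $z$. ∎

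**Lemma 3.2.** *Let $\mathcal U\subset\mathcal L$ be closed under taking subwords. If $\sum_{v\in\mathcal U}e^{-sd(v)}$ converges at $s=1$, then it converges for some $s<1$.*

*Proof.* By Lemma 3.1, the sequence $e^{C_0}\sum_{v\in\mathcal U,\,|v|=n}e^{-d(v)}$ is submultiplicative. It tends to $0$, so it decays exponentially. Now use $d(v)=O(|v|)$. ∎

### 3.2. A synchronizing word

Fix the word

$$u=a_1ha_1^{-1}=a_1^2b_1a_1^{-1}b_1^3a_1b_1^{-1}a_1^{-2}.$$

**Lemma 3.3.** *We have the following properties:*

1. *distinct occurrences of $u$ in a word do not overlap;*
2. *$xuy\in\mathcal L$ if and only if $xu,uy\in\mathcal L$, and the same holds for $\mathcal W$;*
3. *if $xuy\in\mathcal W$, then $(xa_1)^{-1}\in\mathcal H$ and $a_1^{-1}y\in\mathcal H$.*

*Proof.* Property (1) holds because $a_1^2$ occurs in $u$ only at the beginning and $u$ does not end in $a_1$. Property (2) holds because none of the subwords forbidden in the definitions of $\mathcal L$ and $\mathcal W$ contains the square of a letter, and hence none contains $u$.

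For (3), write $y=fy'$, where $f$ is the longest prefix over $S_1$. The word $a_1^{-1}f$ is reduced, so it lies in $L$. If $y'$ is empty, we are done. Otherwise $y'$ represents an alternating product beginning in $F_2$, so $\pi(a_1^{-1}y)=a_1^{-1}fZ$. If the line of this coset left $L$, it would pass through $a_1^{-1},1,a_1$, contradicting Lemma 2.1. The argument for $a_1^{-1}x^{-1}$ is the same, using the longest suffix of $x$ over $S_1$. ∎

### 3.3. Conjugacy classes

A *cyclic word* is a nonempty word all of whose powers lie in $\mathcal L$, considered up to cyclic permutation. It *contains* $u$ if one of its powers does, and it is *mixed* if it involves both alphabets. By Lemma 3.1, every cyclic word $z$ satisfies

$$\ell(z)\ge d(z)-C_0. \tag{3.2}$$

**Lemma 3.4.** *Every nontrivial conjugacy class is represented by a cyclic word. If it is represented by a mixed cyclic word containing $u$, then it is represented by no other cyclic word.*

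*Proof.* A class which meets $F_i$ is represented by a cyclically reduced word over $S_i$, and by no mixed cyclic word. Any other class is represented by an alternating product $f_1\cdots f_{2m}$.

Let $\psi_j(k)$ be the integer for which $c^{-k}f_jc^{\psi_j(k)}$ is distinguished. Thus $f_jc^{\psi_j(k)}$ is the last of the nodes of $f_jZ$ closest to $c^k$. By the facts in Subsection 2.1, the cyclic words representing the class are those with blocks $c^{-k_{j-1}}f_jc^{k_j}$, where

$$k_j=\psi_j(k_{j-1}),\qquad k_{2m}=k_0.$$

The lines of $Z$ and $f_jZ$ share at most one edge, and they traverse it in opposite directions. Hence $\psi_j$ is bounded and nonincreasing. The composition $\psi_{2m}\circ\cdots\circ\psi_1$ is then bounded and nondecreasing, so it has a fixed point. This proves existence.

Suppose that the $j$th block contains $u$, and hence $b_1^3$. By Lemma 2.1, it cannot be read along the union of two intersecting lines. So the lines of $Z$ and $f_jZ$ are disjoint, $\psi_j$ is constant, and the fixed point is unique. ∎

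## 4. The renewal equation and the proofs of the main theorems

We now state the key theorem. Theorem 1.2 follows from it because $x^{-1}\in L$ and $hy\in hL$ whenever $xhy$ is reduced.

**Theorem 4.1.** *There exist $N\in\mathbb N$ and a symmetric probability measure $\mu$ with support $S_1\cup S_2\cup\{b_1^n,b_2^n:1\le|n|\le N\}$ such that*

$$G(x,y)\,G(x',y')=G(x,y')\,G(x',y)\qquad\text{for all }x,x'\in\mathcal H\text{ and }y,y'\in h\mathcal H.$$

Fix such a measure for the rest of this section.

### 4.1. The renewal equation

Let $xuy\in\mathcal W$. Since $G(1,xuy)=G((xa_1)^{-1},ha_1^{-1}y)$, Lemma 3.3(3) and Theorem 4.1 give

$$d(xuy)=d(xu)+d(uy)-d(u). \tag{4.1}$$

Let $\mathcal U$ be the set of words in $\mathcal L$ which do not contain $u$. Let $\mathcal V=\{v\in\mathcal U:uvu\in\mathcal L\}$ and $\tau(v)=d(uvu)-d(u)$. Define

$$\mathsf E(s)=\sum_{v\in\mathcal U\cap\mathcal W}e^{-sd(v)},\qquad \mathsf A(s)=\sum_{v\in\mathcal U,\ vu\in\mathcal W}e^{-sd(vu)},$$

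$$\mathsf B(s)=\sum_{v\in\mathcal U,\ uv\in\mathcal W}e^{-s(d(uv)-d(u))},\qquad \mathsf R(s)=\sum_{v\in\mathcal V}e^{-s\tau(v)}.$$

Cut each word of $\mathcal W$ at the occurrences of $u$. Lemma 3.3 and (4.1) give the following identity of series with positive terms, for real $s$:

$$\mathsf P(s)=\mathsf E(s)+\mathsf A(s)\mathsf B(s)\sum_{m\ge0}\mathsf R(s)^m. \tag{4.2}$$

Let $\mathcal L_1$ be the set of reduced words over $S_1$.

**Lemma 4.2.** *There exists $\eta\in(0,1/8)$ such that $\mathsf A,\mathsf B,\mathsf E,\mathsf R$ and $\sum_{z\in\mathcal U\cup\mathcal L_1}e^{-sd(z)}$ all converge at $s=1-2\eta$. Moreover, $\mathsf R(1)=1$ and $\mathsf R'(1)<0$.*

*Proof.* By (4.2), we have $\mathsf R(s)<1$ for $s>1$. Hence $\tau>0$ and $\mathsf R(1)\le1$.

We modify a nonempty word $v\in\mathcal U$ as follows. If it begins with a letter of $S_1$, prepend $b_2^2$. If it ends with a letter of $S_i$, append $b_i^{\pm2}$, choosing the sign so that the word stays reduced; if $i=1$, then append $b_2^2$ as well. No occurrence of $u$ is created, since $u$ is a word over $S_1$ ending in $a_1^{-1}$. The result $\tilde v$ therefore lies in $\mathcal V$.

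The map $v\mapsto\tilde v$ is boundedly many-to-one and $\tau(\tilde v)=d(v)+O(1)$. Thus $\sum_{v\in\mathcal U}e^{-sd(v)}$ converges at $s=1$. By Lemma 3.2 it converges for some $s<1$, and by the triangle inequality so do $\mathsf A,\mathsf B,\mathsf E,\mathsf R$. Since $\mathsf P(1)=+\infty$, (4.2) forces $\mathsf R(1)=1$. Positivity of $\tau$ gives $\mathsf R'(1)<0$.

Finally, the sum over $\mathcal L_1$ is bounded by the right hand side of (4.2), with $\mathsf R$ replaced by its subseries over $\mathcal V\cap\mathcal L_1$. This subseries omits $b_2^2\in\mathcal V$. It is therefore less than $1$ at $s=1$, and also for $s$ slightly smaller than $1$. ∎

**Lemma 4.3.** *We have $\zeta(s)=e^{\Psi(s)}/(1-\mathsf R(s))$, where $\Psi$ is bounded and holomorphic on $\Re s>1-2\eta$.*

*Proof.* By Lemma 3.3, the cyclic words containing $u$ correspond bijectively to the sequences $(v_1,\dots,v_m)$ in $\mathcal V$, up to cyclic permutation. By (4.1),

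$$\ell(uv_1\cdots uv_m)=\tau(v_1)+\dots+\tau(v_m).$$

So the Euler product over those cyclic words which contain $u$ and are not proper powers equals $(1-\mathsf R(s))^{-1}$.

By Lemma 3.4, distinct mixed cyclic words containing $u$ represent distinct classes. Such a class is primitive if and only if its word is not a proper power, because a root of the class is itself represented by a cyclic word.

The two Euler products therefore differ only by two families of factors. The first comes from cyclic words over $S_1$ which contain $u$. The second comes from primitive classes represented by a word in $\mathcal U\cup\mathcal L_1$. For both families, the logarithm of the Euler product converges absolutely and uniformly on $\Re s\ge1-2\eta$, by (3.2) and Lemma 4.2. ∎

### 4.2. Proof of Theorem 1.4

The meromorphic extensions are provided by Lemma 4.3 and the identity $\mathsf P=\mathsf E+\mathsf A\mathsf B/(1-\mathsf R)$. Put $\alpha=\eta/2$.

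Let $Y$ be large. The four series have $O(e^Y)$ exponents $\lambda\le Y$, because they converge at $s=1$. By Dirichlet's theorem on simultaneous approximation, there exists $t\ge Y$ with $\log t=O(Ye^Y)$ such that $|e^{it\lambda}-1|\le2\pi e^{-Y}$ for all these exponents. The terms with $\lambda>Y$ contribute $O(e^{-\eta Y})$ on $\Re s\ge1-\eta$.

Letting $Y\to\infty$, we obtain a sequence $t_n\to+\infty$ such that

$$\mathsf D(s+it_n)-\mathsf D(s)=o\bigl((\log t_n)^{-\alpha}\bigr)\qquad\text{for }\mathsf D\in\{\mathsf A,\mathsf B,\mathsf E,\mathsf R\},$$

uniformly on $1-\eta\le\Re s\le2$.

Fix $r\in(0,\eta/3)$ such that the simple zero $s=1$ is the only zero of $1-\mathsf R$ in the disk $\mathbb D=\{|s-1|\le3r\}$. By Rouché's theorem, for large $n$ the function $1-\mathsf R(s+it_n)$ has exactly one zero $1+z_n$ in $\mathbb D$, and

$$|z_n|=o\bigl((\log t_n)^{-\alpha}\bigr).$$

Then $s_n=1+z_n+it_n$ is a simple pole of $\zeta$. It is also a simple pole of $\mathsf P$, with residue tending to $-\mathsf A(1)\mathsf B(1)/\mathsf R'(1)>0$. There are no poles in $\Re s>1$, so the theorem follows. ∎

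### 4.3. Proof of Theorem 1.5

Choose $\vartheta\in(0,1)$ and $\beta$ with $1/\vartheta<\beta<1+\alpha$. Suppose that one of the two upper limits is finite. Let $\mathcal M(T)$ be $\mathcal N_\mu(T)$ in the first case, and $\sum_{[\gamma]\in\mathcal P_\mu(T)}\ell(\gamma)$ in the second. Using partial summation in the second case, we get, for some constant $C$,

$$\mathcal M(T)=Ce^T+\Delta(T),\qquad \Delta(T)=O\bigl(e^{T-T^\vartheta/2}\bigr).$$

Let $\mathsf D(s)=s\int_0^\infty e^{-sT}\mathcal M(T)\,dT$. In the first case $\mathsf D=\mathsf P$. In the second, $\mathsf D$ differs from $-\zeta'/\zeta$ by a bounded holomorphic function on $\Re s>3/4$. Define

$$f_n(s)=t_n\left(\frac{\mathsf D(s+it_n)}{s+it_n}-\frac C{s+it_n-1}\right).$$

By Subsection 4.2, for large $n$ the functions $f_n$ are uniformly bounded on $\partial\mathbb D$. Each has a single pole in $\mathbb D$, which is simple and located at $1+z_n$, and the residues are bounded and bounded away from $0$.

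Subtract the polar part and apply Cauchy's estimate on the disk of radius $2r$ about $1+r$. This gives $C_1>0$ such that, for all $k\ge1$,

$$\frac{r^{k+1}}{k!}\bigl|f_n^{(k)}(1+r)\bigr|\ge C_1^{-1}e^{-(k+1)|z_n|/r}-C_12^{-k}. \tag{4.3}$$

On the other hand, $f_n(s)=t_n\int_0^\infty e^{-(s+it_n)T}\Delta(T)\,dT$ for $\Re s>1$. Differentiating and splitting the integral at $T=k$ gives

$$\frac{r^{k+1}}{k!}\bigl|f_n^{(k)}(1+r)\bigr|\ll t_n\int_0^\infty\frac{r^{k+1}T^ke^{-rT}}{k!}\,e^{-T^\vartheta/2}\,dT\ll t_n\bigl((er)^{k+1}+e^{-k^\vartheta/2}\bigr). \tag{4.4}$$

Take $k=\lceil(\log t_n)^\beta\rceil$. Since $1<\beta<1+\alpha$, the right hand side of (4.3) is $t_n^{-o(1)}$. Since $er<1/2$ and $\beta\vartheta>1$, the right hand side of (4.4) is $O(t_n^{-1})$. This is a contradiction. ∎

### 4.4. Proof of Corollary 1.3

By the proof of Lemma 3.3(3), the branch $B=B_1(a_1^{-1}Z)$ is contained in $\mathcal H$. The points $a_1^{-1}b_2^n\in B$ converge to a boundary point which is not a limit point of $a_1^{-1}Z$. Word geodesics between elements close to this boundary point avoid $a_1^{-1}Z$, so they cannot leave $B$. Hence there is an open set $\mathcal O\subset\Gamma\cup\partial\Gamma$ which meets $\partial\Gamma$ and satisfies $\mathcal O\cap\Gamma\subset\mathcal H$. Note that $\mathcal O\cap h\mathcal O=\varnothing$.

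Let $x\in\Gamma$ and let $U\subset\partial\Gamma$ be nonempty and open. Choose $\gamma\in\Gamma$ with attracting fixed point in $U$ and repelling fixed point in $\mathcal O$. For large $n$, we have $1,x\in\gamma^n\mathcal H$ and $\gamma^n(h\mathcal O\cap\partial\Gamma)\subset U$. By Theorem 4.1, the ratio $G(x,y)/G(1,y)$ is constant for $y\in\gamma^nh\mathcal H$. So $K(x,\cdot)$ is constant on a nonempty open subset of $U$. ∎

## 5. First return kernels and the rank one conditions

The rest of the paper proves Theorem 4.1.

### 5.1. The family of measures

Let $N$ be large and $0<\epsilon\le N^{-2}$. For $i\in\{1,2\}$ and $1\le n\le N$, put $\omega_i(n)=1$, except for the three parameters

$$\omega_1(3),\ \omega_2(3)\in\bigl[\tfrac9{10},\tfrac{11}{10}\bigr],\qquad \omega_1(4)\in\bigl[\tfrac12,\tfrac32\bigr]. \tag{5.1}$$

Let $\mu=\mu_1+\mu_2$, where $\mu_i$ is the measure on $F_i$ given by

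$$\mu_i(a_i^{\pm1})=\epsilon,\qquad \mu_i(b_i^{\pm n})=p_i\,\omega_i(n),\qquad \mu_1(a_j^{\pm1})=\mu_1(b_j^{\pm1})=p_1\quad(j\ge3).$$

The number $p_i$ is chosen so that $\mu_i$ has mass $1/2$; thus $p_i=(1+O(1/N))/(4N)$. We take $N$ so large that every atom of $\mu$ is at most $1/16$, and the letters with $j\ge3$ have total mass at most $1/8$.

No nontrivial power of $c$ is a product of two powers of letters. Hence $\mu_i(Z)=0$, and each coset of $Z$ contains at most one atom of $\mu_i$.

### 5.2. First return kernels

Let $\mathcal K$ be the set of even functions $k:\mathbb Z\to[0,\infty)$ with $\|k\|_1\le1/4$. We regard them as measures on $Z$. Given $i$ and $k\in\mathcal K$, define a symmetric, left invariant kernel on $F_i$ by

$$Q(x,y)=\mu_i(x^{-1}y)+k(x^{-1}y).$$

We call the transitions due to $k$ *jumps*. The *weight* of a path is the product of the values of $Q$ along it.

For $D,D'\subset F_i$, write $Q_{DD'}$ for the restriction of $Q$ to $D\times D'$, and put $G_D=\sum_{m\ge0}(Q_{DD})^m$. The row sums of $Q$ are at most $3/4$, so those of $G_D$ are at most $4$. Define

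$$\Phi_i(k)(n)=\sum_{x,y\in F_i-Z}\mu_i(x)\,G_{F_i-Z}(x,y)\,\mu_i(y^{-1}c^n).$$

This is the total weight of the paths from $1$ to $c^n$ which have at least two steps and no interior vertex in $Z$. It is even in $n$, by symmetry and invariance of $Q$.

**Lemma 5.1.** *We have $\|\Phi_i(k)\|_1\le1/8$ for all $k\in\mathcal K$. Suppose that $k_1,k_2\in\mathcal K$ satisfy $k_i=\Phi_i(k_{3-i})$ for $i=1,2$. Then the Green function $G$ of $\mu$ agrees on $F_1\times F_1$ with the kernel $G_{F_1}$ defined using $k=k_2$.*

*Proof.* Since $\sum_n\mu_i(y^{-1}c^n)\le1/16$ for all $y$, we have $\|\Phi_i(k)\|_1\le\frac12\cdot4\cdot\frac1{16}$. Similarly, the resolvent identity gives

$$\|\Phi_i(k)-\Phi_i(k')\|_1\le\tfrac12\cdot4^2\cdot\tfrac1{16}\,\|k-k'\|_1=\tfrac12\|k-k'\|_1.$$

So $(k_1,k_2)$ is the unique fixed point of a contraction of $\mathcal K^2$.

Let $k_i^*(n)$ be the probability that the $\mu$-walk from $1$ starts with a step of $\mu_i$ and first returns to $Z$ at $c^n$. Let $k_i^{(m)}(n)$ be the contribution of those excursions which visit only alternating products of length at most $m$ before returning. Then $k_i^{(0)}=0$ and $k_i^{(m)}\nearrow k_i^*$.

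Between consecutive visits to $F_i$, a path either makes a step of $\mu_i$ or makes an excursion into a branch $B_i(fZ)$, beginning and ending in $fZ$. Hence $k_i^{(m+1)}=\Phi_i(k_{3-i}^{(m)})$, and therefore $k_i^*=k_i$. The same decomposition, applied to all paths between two points of $F_1$, proves the last claim. ∎

### 5.3. The first determinant

Call $k\in\mathcal K$ *geometric*, with parameters $(\sigma,\kappa,\rho)$ where $0\le\rho<1$, if

$$k(0)=\sigma,\qquad k(\pm n)=\kappa\rho^{n-1}\quad\text{for all }n\ge1.$$

Fix $i$ and a geometric $k$. Abbreviate $a=a_i$, $b=b_i$, $w=w_i$ and $q=aba^{-1}$, so that $c=qb^{-1}w$. For $f\in F_i$, put

$$v_f^\pm=\sum_{n\ge0}\rho^n\delta_{fc^{\pm n}}.$$

Consider an edge of the line of $fZ$ lying between the nodes $f$ and $fc$. The jumps along this line which cross the edge in the positive direction form the rank one kernel $\kappa\,v_f^-\otimes v_{fc}^+$.

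Partition $F_i=L\sqcup M\sqcup R$, where $L$ consists of the reduced words not beginning with $a$, and $R$ of those beginning with $q$. The three parts are separated by the edges $\{1,a\}$ and $\{ab,q\}$.

The first edge lies on the lines of $Z$ and $q^{-1}Z$, and the second on the lines of $Z$ and $qZ$. The only steps of $\mu_i$ crossing them are the edges themselves. We also have $Z\cap M=\varnothing$, and

$$q^{-1}c=b^{-1}w\in L,\qquad q^{-1}=ab^{-1}a^{-1}\in M,\qquad qc=ab^2a^{-1}b^{-1}w\in M.$$

Using Lemma 2.1, we obtain

$$\begin{aligned}
Q_{LR}&=\kappa\,v_1^-\otimes v_c^+,\\
Q_{LM}&=\epsilon\,\delta_1\otimes\delta_a+\kappa\,v_{q^{-1}c}^+\otimes v_{q^{-1}}^-,\\
Q_{MR}&=\epsilon\,\delta_{ab}\otimes\delta_q+\kappa\,v_{qc}^+\otimes v_q^-.
\end{aligned} \tag{5.2}$$

A *crossing* is a path from $L$ to $R$ whose interior vertices lie in $M$. The kernel of total weights of crossings is

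$$X=Q_{LR}+X_0,\qquad X_0=Q_{LM}G_MQ_{MR}.$$

Every path from $L$ to $R$ splits uniquely into an initial part avoiding $R$, a crossing, and a final part. Indeed, the crossing ends at the first visit to $R$ and starts at the last previous visit to $L$.

Define the matrix

$$T_i(k)=\begin{pmatrix}\langle\delta_a,G_M\delta_{ab}\rangle&\langle\delta_a,G_Mv_{qc}^+\rangle\\ \langle v_{q^{-1}}^-,G_M\delta_{ab}\rangle&\langle v_{q^{-1}}^-,G_Mv_{qc}^+\rangle\end{pmatrix}.$$

**Lemma 5.2.** *If $\det T_i(k)=0$, then $X_0$ has rank one and $\Phi_i(k)$ is geometric.*

*Proof.* By (5.2), the kernel $X_0$ factors through $T_i(k)$. It is nonzero because $X_0(1,q)>0$.

Write $k'=\Phi_i(k)$. For $m,n\ge0$, the number $k'(m+n+1)$ is the total weight of the paths from $c^{-m}\in L$ to $c^{n+1}\in R$ with at least two steps and no interior vertex in $Z$. Split such a path as above. Its crossing is not a single step, because a single step from $L$ to $R$ joins two points of $Z$. So the crossing is counted by $X_0$.

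Since $Z\cap M=\varnothing$, the remaining constraints concern the initial and final parts separately. Namely, the initial part meets $Z$ only at its first vertex, and the final part only at its last. As $X_0$ has rank one, $k'(m+n+1)$ is the product of a function of $m$ and a function of $n$. Thus

$$k'(n+2)\,k'(1)=k'(n+1)\,k'(2)\qquad\text{for all }n\ge0.$$

Finally, $k'(1)>0$, as shown by the path spelled by $c_i$. ∎

### 5.4. The second determinant

Now take $i=1$, so that $h=qb^3q^{-1}$. Put

$$M'=R\cap hR,\qquad \widehat M=M\sqcup M'\sqcup hM.$$

Then $F_1=L\sqcup\widehat M\sqcup hL$. The set $M'$ is the part of the tree between the edges $\{qa,q\}$ and $\{qb^3,qb^3a\}$. No step or jump crosses both of these edges, since no line contains $b^3$.

Let $\xi$ be the row $X_0(1,\cdot)$, normalized to have mass $1$. By (5.2), it is a convex combination of $\delta_q$ and $(1-\rho)v_q^-$. Both $\xi$ and $v_c^+$ are supported in $M'$. Writing $hv$ for the left translate of a function $v$, define

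$$\widehat T(k)=\begin{pmatrix}\langle\xi,G_{\widehat M}\,h\xi\rangle&\langle\xi,G_{\widehat M}\,hv_c^+\rangle\\ \langle v_c^+,G_{\widehat M}\,h\xi\rangle&\langle v_c^+,G_{\widehat M}\,hv_c^+\rangle\end{pmatrix}.$$

**Lemma 5.3.** *If $\det T_1(k)=\det\widehat T(k)=0$, then the restriction of $G_{F_1}$ to $L\times hL$ has rank one.*

*Proof.* Let $\widehat X$ be the kernel of crossings from $L$ to $hL$ through $\widehat M$. Every such crossing visits $M'$. Before its first visit its interior vertices lie in $M$, and after its last visit they lie in $hM$. By symmetry and invariance of $Q$,

$$\widehat X(x,hy)=\bigl\langle X(x,\cdot),\,G_{\widehat M}\,hX(y,\cdot)\bigr\rangle\qquad\text{for all }x,y\in L.$$

By Lemma 5.2 and (5.2), every row of $X$ lies in the span of $\xi$ and $v_c^+$. Hence $\widehat X$ factors through $\widehat T(k)$ and has rank at most one.

Splitting a path from $L$ to $hL$ at its first crossing shows that $G_{F_1}=G_{L\cup\widehat M}\,\widehat X\,G_{F_1}$ on $L\times hL$. The lemma follows. ∎

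**Proposition 5.4.** *Suppose that there are geometric kernels $k_1,k_2\in\mathcal K$ such that, for $i=1,2$ and $n=0,1,2$,*

$$\det T_i(k_{3-i})=0,\qquad \det\widehat T(k_2)=0,\qquad k_i(n)=\Phi_i(k_{3-i})(n). \tag{5.3}$$

*Then $\mu$ satisfies the conclusion of Theorem 4.1.*

*Proof.* By Lemma 5.2, the kernels $k_i$ and $\Phi_i(k_{3-i})$ are both geometric. They agree at $0,1,2$ and are positive at $1$, so they coincide. By Lemmas 5.1 and 5.3, the Green function $G$ has rank one on $L\times hL$.

Let $x\in\mathcal H$ and $y\in h\mathcal H$. Then $\pi(x)\subset L$ and $\pi(y)\subset hL$ are disjoint. So every path of the walk from $x$ to $y$ meets $F_1$, for the first time in $\pi(x)$ and for the last time in $\pi(y)$.

Let $H(x,x')$ be the probability that the walk from $x$ first meets $F_1$ at $x'$. By symmetry of $\mu$,

$$G(x,y)=\sum_{x'\in L}\sum_{y'\in hL}H(x,x')\,G(x',y')\,H(y,y').$$

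This is the product of a function of $x$ and a function of $y$. ∎

## 6. Choice of the weights and the proof of Theorem 4.1

### 6.1. Preliminary lemmas and constants

We keep the notation of Subsection 5.3 and consider geometric kernels with

$$(\sigma,\kappa,\rho)\in\bigl[0,\tfrac18\bigr]\times[0,\epsilon^{3/2}]\times[0,\epsilon^{3/2}]. \tag{6.1}$$

They belong to $\mathcal K$ when $N$ is large. All estimates below are uniform in the parameters (5.1) and (6.1).

Write $Q=Q_0+Q_1+Q_2$, where:

- $Q_1$ consists of the steps $a^{\pm1}$, and has row sums $2\epsilon$;
- $Q_2$ consists of the jumps $c^n$ with $n\ne0$, and has row sums $O(\epsilon^{3/2})$;
- $Q_0$ consists of the remaining transitions.

Let $F^0<F_i$ be the subgroup generated by the letters other than $a^{\pm1}$. The kernel $Q_0$ preserves the left cosets of $F^0$, which we call *sheets*. Define

$$G_0=\sum_{m\geq0}Q_0^m,\qquad \varphi(n)=G_0(1,b^n),$$

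$$\Delta_1=\varphi(1)\varphi(3)-\varphi(2)^2,\qquad \Delta_2=\varphi(2)\varphi(4)-\varphi(3)^2.$$

**Lemma 6.1.** *For all sufficiently large $N$, there exists $\theta>0$, independent of $\epsilon$, such that:*

1. *$\pm\Delta_1\ge\theta$ if $\omega_i(3)=1\pm\frac1{10}$;*
2. *$\pm\Delta_2\ge\theta$ if $i=1$ and $\omega_1(4)=1\pm\frac12$.*

*Proof.* The group $F^0$ is the free product of $\langle b\rangle$ and the subgroup generated by the remaining letters. A $Q_0$-path which leaves $\langle b\rangle$ can return only at the point where it left. Hence, observed on $\langle b\rangle\cong\mathbb Z$, the kernel $Q_0$ becomes convolution by $\nu+\sigma'\delta_0$, where

$$\nu(n)=\mu_i(b^n),\qquad 0\le\sigma'\le\sigma+\tfrac18\le\tfrac14.$$

Therefore, for $n\ne0$,

$$(1-\sigma')^2\varphi(n)=\nu(n)+(\nu*\nu*\chi)(n),\qquad \chi=\sum_{m\ge0}(1-\sigma')^{-m-1}\nu^{*m}.$$

The measure $\chi$ has mass at most $4$. Both $\|\nu\|_\infty$ and $\sum_n|\nu(n+1)-\nu(n)|$ are $O(1/N)$. So $\nu*\nu*\chi$ is $O(1/N)$ and its increments are $O(1/N^2)$. Thus there is a number $A$, with $0\le A=O(1)$, such that

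$$p_i^{-1}(1-\sigma')^2\varphi(n)=\omega_i(n)+A+O(1/N)\qquad\text{for }1\le n\le4.$$

Put $x=\omega_i(3)-1$ and $y=\omega_i(4)-1$. Up to the factor $p_i^2(1-\sigma')^{-4}$, the quantities $\Delta_1$ and $\Delta_2$ are respectively

$$(1+A)x+O(1/N),\qquad (1+A)(y-2x)-x^2+O(1/N).$$

Since $|x|\le1/10$, both claims follow. ∎

Fix such an $N$ henceforth. Implicit constants may now depend on $N$, and we let $\epsilon\to0$.

**Lemma 6.2.** *We have $\Phi_i(k)(1)\asymp\epsilon^2$ and $\Phi_i(k)(2)=O(\epsilon^4)$.*

*Proof.* The path spelled by $c_i$ gives $\Phi_i(k)(1)\gg\epsilon^2$.

The segment from $1$ to $c^n$ contains $2n$ edges labeled $a^{\pm1}$. A transition of $Q_0$ crosses none of them. By Lemma 2.1, any other transition crosses at most one, unless it is a jump along $Z$, and such jumps are excluded in $\Phi_i$. So every path counted by $\Phi_i(k)(n)$ uses $Q_1+Q_2$ at least $2n$ times. The row sums of $(Q_1+Q_2)G_0$ are $O(\epsilon)$, which gives the upper bounds. ∎

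### 6.2. Asymptotics of the determinants

Put $\lambda=G_0(1,w)/\varphi(0)$. The numbers $\lambda$, $\varphi(0)$ and $\varphi(1)$ are bounded above and bounded away from $0$. The free product structure of $F^0$ gives

$$G_0(b^m,b^nw)=\lambda\varphi(n-m),\qquad G_0(b^mw,b^nw)=\lambda^2\varphi(n-m)\qquad\text{for }m\ne n. \tag{6.2}$$

**Lemma 6.3.** *We have*

$$\det T_i(k)=\epsilon^2\lambda\varphi(0)\varphi(1)\,\Delta_1+O(\epsilon^{5/2}),\qquad \det\widehat T(k)=-\lambda^2\Delta_2+O(\epsilon).$$

*Proof.* The set $M$ is a union of sheets, so

$$G_M=\sum_{m\ge0}G_0\bigl((Q_1+Q_2)_{MM}\,G_0\bigr)^m.$$

The points $a$ and $ab$ lie in the sheet $aF^0$. The support of $v_{q^{-1}}^-$ is separated from this sheet by the edge $\{ab^{-1},ab^{-1}a^{-1}\}$. The support of $v_{qc}^+$ is separated from it by the edge $\{ab^2,ab^2a^{-1}\}$. No transition crosses both edges, since no line contains $b^3$.

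Hence each of these edges which separates the endpoints of a path requires its own transition of $Q_1+Q_2$, and contributes a factor $O(\epsilon)$. We gain a further factor $O(\epsilon^{1/2})$ from any of the following:

- an additional transition of $Q_1+Q_2$;
- the use of $Q_2$ in place of $Q_1$;
- a term with $n\ge1$ in $v_{q^{-1}}^-$ or $v_{qc}^+$.

In the remaining paths, each required edge is crossed once, by a step of $Q_1$. Since $q^{-1}=ab^{-1}a^{-1}$ and $qc=ab^2a^{-1}\cdot b^{-1}w$, equation (6.2) gives

$$T_i(k)=\begin{pmatrix}\varphi(1)+O(\epsilon)&\epsilon\,\varphi(2)\,\lambda\varphi(1)+O(\epsilon^{3/2})\\ \epsilon\,\varphi(0)\varphi(2)+O(\epsilon^{3/2})&\epsilon^2\varphi(0)\varphi(3)\,\lambda\varphi(1)+O(\epsilon^{5/2})\end{pmatrix}.$$

This proves the first formula.

The set $\widehat M$ is also a union of sheets, and it contains $qF^0$. So $G_{\widehat M}=G_0+O(\epsilon)$ on $\widehat M$. Up to errors $O(\epsilon)$ in $\ell^1$, the functions $\xi$, $v_c^+$, $h\xi$ and $hv_c^+$ are the Dirac masses at $q$, $qb^{-1}w$, $qb^3$ and $qb^2w$, respectively. By (6.2),

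$$\widehat T(k)=\begin{pmatrix}\varphi(3)&\lambda\varphi(2)\\ \lambda\varphi(4)&\lambda^2\varphi(3)\end{pmatrix}+O(\epsilon).$$

This proves the second formula. ∎

### 6.3. Proof of Theorem 4.1

We use the Poincaré–Miranda theorem (see [Kul97]): a continuous map from a box in $\mathbb R^m$ to $\mathbb R^m$ has a zero if, for each $j$, its $j$th component is nonpositive on one of the two faces orthogonal to the $j$th axis and nonnegative on the other.

Consider the nine-dimensional box whose coordinates are the three weights in (5.1) and the parameters $(\sigma_i,\kappa_i,\rho_i)$ of two geometric kernels $k_1,k_2$, each ranging over (6.1). To the coordinates $\omega_1(3)$, $\omega_2(3)$ and $\omega_1(4)$ we assign, respectively, the functions

$$\det T_1(k_2),\qquad \det T_2(k_1),\qquad -\det\widehat T(k_2).$$

Writing $k_i'=\Phi_i(k_{3-i})$, we assign to $\sigma_i$, $\kappa_i$ and $\rho_i$ the functions

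$$\sigma_i-k_i'(0),\qquad \kappa_i-k_i'(1),\qquad \rho_i-\frac{k_i'(2)}{k_i'(1)}.$$

All nine functions are continuous, since the series defining them converge uniformly and the denominators are positive.

Fix $\epsilon$ sufficiently small. By Lemmas 6.1 and 6.3, each of the first three functions is negative on its lower face and positive on its upper face. By Lemmas 5.1 and 6.2,

$$0\le k_i'(0)\le\tfrac18,\qquad 0<k_i'(1)\le\epsilon^{3/2},\qquad 0\le\frac{k_i'(2)}{k_i'(1)}\le\epsilon^{3/2}.$$

So the other six functions also have the required signs. A common zero of the nine functions is a solution of (5.3), and Proposition 5.4 completes the proof. ∎
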